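\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}

\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathrm{x}}
\newcommand{\n}{\mathrm{n}}
\newcommand{\rr}{\mathrm{r}}
\newcommand{\vv}{\mathrm{v}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Lslow}{\mathcal{L}_{\rm slow}}
\newcommand{\Lsym}{\mathcal{L}_{\rm sym}}
\newcommand{\Lavg}{\mathcal{L}_{\rm avg}}

\begin{document}

\title{Averaging in cyclic stochastic Lotka-Volterra systems:\\
boundary reflection and arbitrarily many states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

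\begin{abstract}
We consider $N$ particles on a cycle of $d$ states, each of which jumps from $i$ to $i+1$ at rate $a+N_{i+1}$. For $d=3$, Barr\'e, Fernandez and Panel proved that the slow variable converges to a diffusion when $a=0$ or $a\geq1$, and they conjectured convergence to an instantaneously reflected diffusion when $0<a<1$. We prove this conjecture, for all initial conditions. We also extend averaging to more states, where the fast motion is quasi-periodic and the limit is a diffusion of dimension $\lfloor d/2\rfloor$. Convergence holds for every $a\geq0$ if $d\leq5$, and for every $d$ if $a=0$ or $a>\frac12$. For $a>0$, the marginals converge uniformly over all times. The proof rests on an exact block-tridiagonal expression of the generator in a basis of orthogonal polynomials.
\end{abstract}

\section{Introduction}
Populations in cyclic competition evolve on two time scales. On the short one, the densities follow a conservative Lotka-Volterra equation. On the long one, demographic noise moves the conserved quantities, and this motion decides whether the species coexist. Its description by stochastic averaging was developed in the physics literature, see e.g.\ \cite{DF12}. Rigorous results for particle systems have been obtained with one slow variable and one fast angle \cite{AM19,BFP22}.

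In the model of Barr\'e, Fernandez and Panel \cite{BFP22}, a particle in state $i\in\Z_3$ jumps to $i+1$ at rate $a+N_{i+1}$, where $N_{i+1}$ is the number of particles in the target state. The slow variable is the product $z$ of the three densities. Their Theorem 3.1 states that, for initial values in $(0,\frac1{27})$, this variable converges to the solution of an explicit SDE when $a=0$ or $a\geq1$. When $0<a<1$, the solution reaches $z=0$ and uniqueness is lost there, so that only relative compactness is obtained. They conjecture that the limit is instantaneously reflected. They also single out the extension to more than three states as a challenge, since the fast motion need no longer be periodic.

The main result of this paper (Theorem \ref{MAIN}) addresses both questions. For three states, it establishes convergence for every $a\geq0$ and every initial condition, and it confirms the conjectured reflection. For $d$ states, the fast motion is the periodic Volterra lattice, whose generic trajectories fill tori of dimension $\lfloor\frac{d-1}2\rfloor$. We show that its $\lfloor\frac d2\rfloor$ first integrals converge jointly to a diffusion. This holds for every $a\geq0$ when $d\leq5$, and for every $d$ when $a=0$ or $a>\frac12$.

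The martingale problem with smooth test functions does not specify the boundary behaviour, so we identify the limit through its Dirichlet form. For diffusions with a large divergence-free drift, it is known that averaging restricts the Dirichlet form to the first integrals of the drift \cite{BvR14,BR20}. In a particle system, a difficulty appears: the drift has size $N$ and is only approximated on a grid of step $\frac1N$, while first integrals of finite energy need not be smooth. We overcome it with an exact formula for the generator (Proposition \ref{EXACT}), which reduces the problem to a decay estimate for polynomial expansions. The operators involved in this formula are known to intertwine the {\em symmetric} inclusion process with the Brownian energy process \cite{RS18,KS24}. Here we compute their effect on the non-reversible part. The case $d\leq5$ of Lemma \ref{GROWTH} adapts an argument of Kim and Sau \cite{KS24}, and the analysis of the fast motion uses the classical spectral coordinates of periodic Jacobi matrices \cite{KvM75,vM76,T00}.

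The result falls short of the complete statement in two respects. For $d\geq6$ and $0<a\leq\frac12$, we prove that the limit points solve the averaged martingale problem and spend no time on the boundary, but we do not prove that they are unique. The only missing step is Lemma \ref{DECAY}. Besides, for $d\geq4$, the initial value of the slow variables is assumed to be non-degenerate, as it is in \cite{BFP22} for $d=3$.

\section{Definitions and preliminary considerations}
\subsection{The stochastic particle system}
Fix $d\geq3$ and $a\geq0$. Indices of states are taken in $\Z_d$. Let $|\x|=\sum_ix_i$, let $S=\{\x\in(\R^+)^d:|\x|=1\}$ be the simplex with vertices $\vv_i$, and let $S_N=S\cap\frac1N\N^d$. We identify $\x\in S_N$ with the occupation numbers $\n=N\x$. The particle system is the Markov process $X_N$ on $S_N$ with generator
\[
L_Nf(\n)=\sum_{i\in\Z_d}n_i(a+n_{i+1})\big(f(\n-\vv_i+\vv_{i+1})-f(\n)\big).
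\]
We use the notations
\[
z=\prod_ix_i,\qquad p_i=x_ix_{i+1},\qquad \partial_{ij}=\partial_j-\partial_i,\qquad D_i=\partial_{i+1}-\partial_i,\qquad \alpha=da .
\]
The positive constants $C$ and $c$ may change from line to line and never depend on $N$. For $\varphi$ smooth on $S$, Taylor's formula gives, uniformly on $S_N$,
\begin{equation}
L_N\varphi=NF\varphi+\Lslow\varphi+O(\tfrac1N),\quad\text{where}\quad F=\sum_ip_iD_i,\quad \Lslow=\sum_i\big(\tfrac12p_iD_i^2+ax_iD_i\big).
\label{TAYLOR}
\end{equation}
For $a>0$, let $\mu$ be the Dirichlet probability measure on $S$, with density proportional to $z^{a-1}$. The measure
\[
\mu_N(\n)=\int_S\binom N\n\x^{\n}\,d\mu(\x)\ \propto\ \prod_i\frac{\Gamma(n_i+a)}{n_i!}
\]
is stationary for $X_N$ \cite{GRV11}. It converges weakly to $\mu$ by the law of large numbers. Unless indicated otherwise, $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\mu)$.

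\subsection{The deterministic dynamics and the slow variables}
The flow $\Phi_t$ of $F$ is the periodic Volterra lattice $\dot x_i=x_i(x_{i-1}-x_{i+1})$. It preserves $z$ and the measures $\mu$. Let $m=\lfloor\frac d2\rfloor$ and $g=\lfloor\frac{d-1}2\rfloor$, so that $m+g=d-1$. Let $H_k$ be the sum of $\prod_{j\in J}x_j$ over the sets $J\subset\Z_d$ of $k$ pairwise non-adjacent states. In particular $H_0=H_1=1$ on $S$. The vector of slow variables $H:S\to\R^m$ is
\[
H=\begin{cases}(H_2,\dots,H_m,z)&\text{if $d$ is odd},\\
(H_2,\dots,H_{m-1},z_{\rm o},z_{\rm e})&\text{if $d$ is even},\end{cases}
\]
where $z_{\rm o}=x_1x_3\cdots x_{d-1}$ and $z_{\rm e}=x_2x_4\cdots x_d$. In the even case, $H_m=z_{\rm o}+z_{\rm e}$ and $z=z_{\rm o}z_{\rm e}$. Thus $z$ and the polynomials
\[
Q(t)=\sum_{k=0}^m(-t)^kH_k\quad\text{and}\quad P(\lambda)=\lambda^dQ(\lambda^{-2})
\]
are always functions of $h=H(\x)$. Let $\Omega$ be the set of $h\in H(S)$ such that $z>0$ and $|P|>2\sqrt z$ at every non-zero critical point of $P$. For $d=3$, we have $H=z$ and $\Omega=(0,\frac1{27})$. The next statement is proved in Appendix \ref{A-DYN}.

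\begin{Pro}\label{TORI}
(i) $FH=0$.

\noindent
(ii) The set $\Omega$ is open in $\R^m$ and $H^{-1}(\Omega)$ has full Lebesgue measure in $S$. Over $\Omega$, the map $H$ is a proper submersion whose fibres are tori of dimension $g$.

\noindent
(iii) For almost every $h\in\Omega$, the flow on $H^{-1}(h)$ is conjugate to a linear flow with rationally independent frequencies.
\end{Pro}

For $h\in\Omega$, let $\langle\varphi\rangle_h$ be the average of $\varphi$ over $H^{-1}(h)$ for the conditional Lebesgue measure. This measure is invariant under the flow, and it is also the conditional measure of $\mu$. By {\em (iii)}, $\langle\varphi\rangle_h$ is the time average for almost every $h$, and the invariant elements of $L^2(\mu)$ are exactly the functions of $H$. We denote this subspace by $\cI$ and identify it with $L^2(\nu)$, where $\nu=\mu\circ H^{-1}$. Polynomials are dense in $C^1(S)$ and $\frac d{dt}(\phi,\varphi\circ\Phi_t)=(\phi,F(\varphi\circ\Phi_t))$. Hence
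\begin{equation}
\cI=\{Fq:q\text{ polynomial}\}^\perp.
\label{PERP}
\end{equation}

\subsection{The averaged generator}
For smooth $f$, we set $\Lavg f(h)=\langle\Lslow(f\circ H)\rangle_h$ on $\Omega$, and $\Lavg f=0$ elsewhere. Consider also
\[
\Lsym=\tfrac12\sum_i\big(p_iD_i^2+a(x_i-x_{i+1})D_i\big),\qquad
\cE(\phi,\psi)=\tfrac12\int_S\sum_ip_i\,D_i\phi\,D_i\psi\,d\mu ,
\]
and write $\cE(\phi)=\cE(\phi,\phi)$. The reflection $(x_i)\mapsto(x_{-i})$ preserves $H$ and the Lebesgue measure, and it changes the sign of $\Lslow-\Lsym=\frac a2\sum_i(x_i+x_{i+1})D_i$. Therefore $\Lavg f=\langle\Lsym(f\circ H)\rangle$. For $a>0$, the operator $\Lsym$ is symmetric with form $\cE$. If $\rho$ denotes the smooth positive density of $\nu$ on $\Omega$, it follows that
\begin{equation}
\Lavg f=\frac1{2\rho}\sum_{j,k=1}^m\partial_j\big(\rho\,G_{jk}\,\partial_kf\big),\qquad
G(h)=\Big\langle\sum_ip_i\,D_iH\otimes D_iH\Big\rangle_h .
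\label{DIV}
\end{equation}
The matrix $G$ is smooth and positive definite on $\Omega$, because $H$ is a submersion and the $D_i$ span the tangent space of $S$.

\subsection{The averaged process}\label{S-PROC}
Assume first that $a>0$. Let $\cH$ be the space of $\phi\in L^2(\mu)$ which are locally $H^1$ in ${\rm Int}(S)$ and satisfy $\cE(\phi)<\infty$. No boundary condition is imposed, which corresponds to reflection. The form $(\cE,\cH\cap\cI)$ is closed, stable under truncations, and densely defined in $L^2(\nu)$. It defines a symmetric Markov semi-group $\bar P_t$, whose generator we denote by $\bar{\mathcal L}$.

On $\Omega$, this generator acts as the elliptic operator \eqref{DIV}. For $t>0$, we have $\bar{\mathcal L}^j\bar P_tf\in L^2(\nu)$ for all $j$. By interior elliptic regularity, $\bar P_tf$ has a version which is smooth on $\Omega$, and we always use this version. The {\em averaged process} started at $h_0\in\Omega$ is the continuous process $Z$ such that
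\begin{equation}
\E\prod_{j=1}^rf_j(Z(t_j))=\bar P_{t_1}\big(f_1\bar P_{t_2-t_1}(f_2\cdots\bar P_{t_r-t_{r-1}}f_r)\big)(h_0)
\label{FDD}
\end{equation}
for all $0<t_1<\dots<t_r$ and continuous $f_j$. Its existence is part of Theorem \ref{MAIN}.

For $d=3$, let $T(z)$ be the period and $A(z)<0$ the signed area of the loop of level $z$. According to \cite[Section 2]{BFP22}, $\rho$ is proportional to $z^{a-1}T$ and
\[
\Lavg f=\frac3{z^{a-1}T}\big(z^a|A|f'\big)' .
\]
Let $\mathcal D_{\rm avg}$ be the set of $f\in C^2(\Omega)\cap C(\overline\Omega)$ such that $\Lavg f$ extends continuously to $\overline\Omega$ and, if $a<1$, $z^aAf'\to0$ as $z\to0$. This is the condition of instantaneous reflection. On this domain, $\Lavg$ generates a Feller semi-group on $C(\overline\Omega)$, see \cite{BFP22} and \cite[Theorem 8.1.1]{EK86}.

\begin{Lem}\label{THREE}
For $d=3$ and $a>0$, this Feller semi-group coincides with $\bar P_t$ on $C(\overline\Omega)$.
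\end{Lem}
\noindent
The proof is in Appendix \ref{A-THREE}. In particular, for $d=3$, \eqref{FDD} makes sense for every $h_0\in[0,\frac1{27}]$.

Finally, let $a=0$, and let $Z'$ be the averaged process with parameter $2$ started at $h_0$. The averaged process $Z$ with parameter $0$ is the continuous process which stays constant after $\zeta=\inf\{t:z(Z(t))=0\}$ and satisfies
\begin{equation}
\E\big[\Psi(Z)\,z(Z(t))\big]=z(h_0)\,e^{-dt}\,\E\,\Psi(Z')
\label{DOOB}
\end{equation}
for every $t$ and every bounded functional $\Psi$ of the path on $[0,t]$. This relation determines the path law up to time $t$ on $\{\zeta>t\}$, and hence the law of $Z$. A direct computation gives $z^{-1}\Lsym^{a=0}(z\varphi)=(\Lsym^{a=2}-d)\varphi$. Therefore $Z$ is the diffusion generated by $\Lavg$ with $a=0$, stopped at the first extinction.

\section{Main result: Averaging}
Let $Z_N(t)=H(X_N(t))$.

\begin{Thm}\label{MAIN}
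Let $d\geq3$ and $a\geq0$. Assume that $Z_N(0)$ converges in law to some $h_0\in\Omega$. If $d=3$, any $h_0\in[0,\frac1{27}]$ is allowed.

\noindent
(i) Assume that $d\leq5$, or $a=0$, or $a>\frac12$. For every $T>0$, the process $Z_N$ converges in law in $\D([0,T],\R^m)$ to the averaged process $Z$ started at $h_0$. In particular, for $d=3$ and $0<a<1$, the limit is the diffusion with instantaneous reflection at $z=0$.

\noindent
(ii) If in addition $a>0$, then for every continuous $f$,
\[
\lim_{N\to\infty}\ \sup_{t\geq0}\big|\E f(Z_N(t))-\E f(Z(t))\big|=0 .
\]

\noindent
(iii) For every $d\geq3$ and $a>0$, the sequence $\{Z_N\}$ is relatively compact. Every limit point $Z$ is continuous and satisfies $Z(t)\in\Omega$ a.s.\ for each $t>0$. Moreover, $f(Z(t))-\int_0^t\Lavg f(Z(s))ds$ is a martingale for every $f\in C^\infty(\R^m)$.
\end{Thm}

By conditioning, we may assume that the initial conditions are deterministic. The proof is divided into six subsections. We assume $a>0$ in subsections \ref{S-EXACT} to \ref{S-IDENT}. The case $a=0$ is deduced from the case $a=2$ in subsection \ref{S-ZERO}.

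\subsection{Proof of compactness}\label{S-COMP}
For smooth $\varphi$, the predictable quadratic variation of the martingale $\varphi(X_N(t))-\int_0^tL_N\varphi(X_N(s))ds$ grows at a rate which is bounded uniformly in $N$. Since $FH=0$, the drift $L_NH$ is also uniformly bounded, by \eqref{TAYLOR}. By Aldous' criterion, $\{Z_N\}$ is tight. Its jumps are $O(\frac1N)$, so all limit points are continuous. Dividing the same martingale by $N$, we also obtain
\begin{equation}
\E\Big|\int_s^tF\varphi(X_N(u))\,du\Big|\leq\frac{C_{\varphi,T}}N,\qquad 0\leq s\leq t\leq T.
\label{FAST}
\end{equation}

\subsection{An exact expression of the generator}\label{S-EXACT}
Let $V_k\subset L^2(\mu)$ be the space of polynomials of degree at most $k$ which are orthogonal to those of lower degree. We write $\phi=\sum_k\phi_k$ with $\phi_k\in V_k$, and $V_{\leq N}=\bigoplus_{k\leq N}V_k$. We shall use the Wright-Fisher operator and its {\em carr\'e du champ},
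\[
\Delta=\sum_{i<j}\big(x_ix_j\partial_{ij}^2+a(x_i-x_j)\partial_{ij}\big),\qquad
\mathcal W(\phi)=\sum_{i<j}x_ix_j(\partial_{ij}\phi)^2\leq\sum_ix_i(\partial_i\phi)^2 .
\]
The operators $\Lsym$ and $\Delta$ are symmetric on polynomials and do not increase the degree, so they preserve each $V_k$. As is well known, $\Delta=-k(k+\alpha-1)$ on $V_k$. The operator $F$ is skew-symmetric and increases the degree by at most one. Hence $F=F_-+F_0+F_+$, where $F_-$, $F_0$ and $F_+$ map $V_k$ into $V_{k-1}$, $V_k$ and $V_{k+1}$ respectively. Since $\sum_ip_i\leq1$, we have
\begin{equation}
\|F\phi\|^2\leq2\cE(\phi),\qquad\phi\in\cH.
\label{FBOUND}
\end{equation}

\begin{Lem}\label{SERIES}
A function $\phi\in L^2(\mu)$ belongs to $\cH$ iff $\sum_k\cE(\phi_k)<\infty$. In this case, $\sum_k\phi_k$ converges to $\phi$ in $\cH$ and $\sum_kk^2\|\phi_k\|^2\leq C\int\mathcal W(\phi)d\mu$.
\end{Lem}
\noindent
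{\sl Proof.} On a segment of direction $\partial_{ij}$, the conditional law of $u=\frac{x_j}{x_i+x_j}$ is ${\rm Beta}(a,a)$, and $x_ix_j(\partial_{ij}\phi)^2=u(1-u)(\partial_u\phi)^2$. Let $\phi\in\cH$ and let $q$ be a polynomial. On almost every such segment, $\phi$ is integrable for the Beta law, so that $(u(1-u))^a\phi$ tends to $0$ along suitable sequences at both ends. We can thus integrate by parts and get $\cE(\phi,q)=-(\phi,\Lsym q)$. For $q=\sum_{k\leq K}\phi_k$, this reads $\cE(\phi,q)=\cE(q)$. Hence $\sum_{k\leq K}\cE(\phi_k)=\cE(q)\leq\cE(\phi)$. Conversely, if $\sum_k\cE(\phi_k)<\infty$, the series $\sum_k\phi_k$ is Cauchy in $\cH$ and its limit is $\phi$. The last inequality follows from the same integration by parts for $\Delta$. \hfill$\Box$

\begin{Pro}\label{EXACT}
There are unitary maps $U_N:V_{\leq N}\to L^2(\mu_N)$ with the following properties. For every polynomial $q$, we have $\max_{S_N}|U_Nq-q|\to0$. Moreover $U_N^{-1}L_NU_N=\Lsym+A_N$, where $A_N$ is the skew-symmetric operator defined on $V_k$ by
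\[
A_N=\kappa_{k-1}F_-+MF_0+\kappa_kF_+,\qquad M=N+\tfrac\alpha2,\qquad\kappa_k=\sqrt{M^2-(k+\tfrac\alpha2)^2}.
\]
\end{Pro}
\noindent
{\sl Proof.} {\bf The map $U_N$.} Let $B_Nf(\x)=\sum_{|\n|=N}\binom N\n\x^\n f(\n)$ be the Bernstein operator, from $L^2(\mu_N)$ to $L^2(\mu)$. Its adjoint $\Lambda_N\phi(\n)$ is the mean of $\phi$ for the Dirichlet law with parameters $(a+n_i)_i$. Let $(y)_k$ and $[y]_k$ denote the rising and falling factorials. For a multi-index $\rr$ with $|\rr|=k$, we have
\[
\Lambda_N\x^\rr=\frac{\prod_i(a+n_i)_{r_i}}{(N+\alpha)_k}\qquad\text{and}\qquad B_N\prod_i[n_i]_{r_i}=[N]_k\,\x^\rr .
\]
Hence $B_N\Lambda_N\x^\rr$ is equal to $\theta_{N,k}\x^\rr$ up to terms of lower degree, where $\theta_{N,k}=[N]_k/(N+\alpha)_k$. Since $B_N\Lambda_N$ is self-adjoint, it is equal to $\theta_{N,k}$ on $V_k$. (This is classical, see e.g.\ \cite{GS11}.) Let $U_N=\theta_{N,k}^{-1/2}\Lambda_N$ on $V_k$ for $k\leq N$. This map is isometric, and it is onto because $\dim V_{\leq N}=|S_N|$. The formula for $\Lambda_N\x^\rr$ and the limit $\theta_{N,k}\to1$ give $U_Nq-q\to0$. We also note that
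\begin{equation}
B_NU_N=\theta_{N,k}^{1/2}\quad\text{on }V_k.
\label{BU}
\end{equation}

\noindent
{\bf Intertwining.} Regard $B_Nf$ as a homogeneous polynomial of degree $N$ on $\R^d$. Under $B_N$, the multiplication by $n_j$ becomes $x_j\partial_j$, and the map $f\mapsto n_if(\cdot-\vv_i+\vv_j)$ becomes $x_i\partial_j$. Let $\cK_j=x_j\partial_j^2+a\partial_j$. We obtain
\[
B_NL_N=\sum_ix_i(a+x_{i+1}\partial_{i+1})D_i\,B_N=\Big(\Lsym+\tfrac12\sum_i(x_i\cK_{i+1}-x_{i+1}\cK_i)\Big)B_N .
\]
Let $\cK=\sum_j\cK_j$ and $E_j=2x_j\partial_j+a$. We have
\[
F=\tfrac12\sum_i(x_iE_{i+1}-x_{i+1}E_i),\qquad[\cK,x_j]=E_j,\qquad[\cK,E_j]=2\cK_j,
\]
and therefore $\sum_i(x_i\cK_{i+1}-x_{i+1}\cK_i)=[\cK,F]$. If $\varphi$ is homogeneous of degree $0$, then $\cK(|\x|^n\varphi)=(\Delta+n(n+\alpha-1))\varphi$ on $S$. Since $F$ raises the degree of homogeneity by one, we use this identity with $n=N$ and $n=N+1$, and get on $S$
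\[
B_NL_N=\big(\Lsym+MF+\tfrac12[\Delta,F]\big)B_N .
\]
The operator $MF+\frac12[\Delta,F]$ acts as $MF_0$ from $V_k$ to $V_k$, as $(N-k)F_+$ from $V_k$ to $V_{k+1}$, and as $(N+\alpha+k)F_-$ from $V_{k+1}$ to $V_k$. Finally, $\theta_{N,k+1}/\theta_{N,k}=\frac{N-k}{N+\alpha+k}$. The conjugation by \eqref{BU} thus turns both off-diagonal coefficients into $\sqrt{(N-k)(N+\alpha+k)}=\kappa_k$. \hfill$\Box$
\medskip

In particular, the Dirichlet form $\cE_N(f)=-\int fL_Nf\,d\mu_N$ satisfies $\cE_N(U_Nq)=\cE(q)$.

\subsection{Estimates at high degrees}
\begin{Lem}\label{GROWTH}
There is $\gamma>0$ such that $\cE(q)\geq ck^\gamma\|q\|^2$ for all $k$ and all $q\in V_k$. If $d\leq5$, one can take $\gamma=1$.
\end{Lem}
\noindent
{\sl Proof.} {\bf Any $d$.} By the Cauchy-Schwarz inequality, a smooth function $\psi$ on $[0,1]$ satisfies, for $u\leq\frac12$,
\[
\psi(u)^2\leq C\Big(1+\int_u^1v^{-a}dv\Big)\int\big(\psi^2+v(1-v)\psi'^2\big)\,d{\rm Beta}(a,a)(v).
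\]
We integrate over $u\leq\theta$, on each segment of direction $D_i$. With $b=\frac12\min(a,1)$, this gives
\[
\int_{\{x_{i+1}\leq\theta x_i\}}q^2d\mu\leq C\theta^b\big(\|q\|^2+\cE(q)\big),\qquad\theta\leq\tfrac12 .
\]
Let $\epsilon$ be small. Some coordinate is at least $\frac1d$. Hence, if $\min_jx_j\leq2\epsilon$, then $x_{i+1}\leq(2d\epsilon)^{1/d}x_i$ for some $i$. Let $\chi:S\to[0,1]$ be equal to $0$ on $\{\min_jx_j\leq\epsilon\}$ and to $1$ on $\{\min_jx_j\geq2\epsilon\}$, with $|\nabla\chi|\leq C/\epsilon$. Then
\[
\int(1-\chi^2)q^2d\mu\leq C\epsilon^{b/d}\big(\|q\|^2+\cE(q)\big).
\]
On the support of $\chi$, all $p_i$ are at least $\epsilon^2$. Therefore
\[
k(k+\alpha-1)\int\chi^2q^2d\mu=-(\chi^2q,\Delta q)=\int\big(\mathcal W(\chi q)-q^2\mathcal W(\chi)\big)d\mu\leq C\epsilon^{-2}\big(\|q\|^2+\cE(q)\big).
\]
The choice $\epsilon=k^{-1/2}$ proves the claim with $\gamma=\frac b{2d}$ for large $k$. For each of the remaining $k\geq1$, the form $\cE$ is positive definite on the finite-dimensional space $V_k$.

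\noindent
{\bf The case $d\leq5$.} Let $f=U_kq$, which is a function of $k$ particles. It is orthogonal in $L^2(\mu_k)$ to the polynomials of degree less than $k$, because $B_k$ does not increase the degree. For $|\rr|=k-1$, let $\beta_j=a+r_j$ and $f_j=f(\rr+\vv_j)$. The ratio $w(\rr)=(r_j+1)\mu_k(\rr+\vv_j)/\beta_j$ does not depend on $j$. Orthogonality to $\prod_i[n_i]_{r_i}$ reads $\sum_j\beta_jf_j=0$. Moreover,
\[
k\|q\|^2=\sum_\rr w(\rr)\sum_j\beta_jf_j^2\qquad\text{and}\qquad
\cE(q)=\cE_k(f)=\tfrac12\sum_\rr w(\rr)\sum_i\beta_i\beta_{i+1}(f_{i+1}-f_i)^2 .
\]
Fix $\rr$ and let $\beta_*$ be the largest of the $\beta_j$. We have $\sum_j\beta_jf_j^2\leq\sum_j\beta_j(f_j-f_*)^2$. Since $d\leq5$, each state $j\neq*$ is either adjacent to $*$ or adjacent to a neighbour $l$ of $*$. In the second case, $\beta_l\geq a$ and $\beta_j\leq\beta_*$ give
\[
\beta_j(f_j-f_*)^2\leq\tfrac2a\big(\beta_j\beta_l(f_j-f_l)^2+\beta_l\beta_*(f_l-f_*)^2\big).
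\]
In the first case, $\beta_j\leq\frac1a\beta_j\beta_*$. Summing over $j$ and $\rr$, we get $k\|q\|^2\leq C\cE(q)$. \hfill$\Box$
\medskip

The restriction on $(d,a)$ in Theorem \ref{MAIN} comes only from the next statement.

\begin{Lem}\label{DECAY}
Assume that $d\leq5$ or $a>\frac12$. Every bounded $\phi\in\cH$ satisfies $\sum_kk\|\phi_k\|^2<\infty$.
\end{Lem}
\noindent
{\sl Proof.} For $d\leq5$, this follows from Lemmas \ref{SERIES} and \ref{GROWTH}. Let $d\geq6$ and $\frac12<b<a$. Let $\eta:\R^+\to[0,1]$ be smooth, equal to $0$ on $[0,2]$ and to $1$ on $[3,\infty)$. Given $\epsilon\in(0,1)$, define
\[
\chi=\prod\eta\Big(\frac{p_i+p_j}\epsilon\Big),
\]
where the product runs over the pairs of {\em disjoint} edges $\{i,i+1\}$ and $\{j,j+1\}$. For such a pair, $(p_ip_j)^{-b}$ is $\mu$-integrable, so $\mu(\chi\neq1)\leq C\epsilon^{2b}$. Since $\mathcal W(p_i)\leq p_i$, we also have $\mathcal W(\chi)\leq C/\epsilon$.

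At a point where $\chi\neq0$, the edges with $p_i<\epsilon$ intersect pairwise, so they all contain some state $l$. The other states are connected by a path of edges with $p_i\geq\epsilon$. Moreover, $x_{l+1}\geq p_{l+1}\geq\epsilon$, so that $x_l(D_l\phi)^2\leq\epsilon^{-1}p_l(D_l\phi)^2$. We expand each $\partial_{ij}$ along this path, after writing $\partial_{lj}=D_l+\partial_{l+1,j}$ when $l$ is involved. This gives $\mathcal W(\phi)\leq C\epsilon^{-1}\sum_ip_i(D_i\phi)^2$ at this point. As $\phi$ is bounded, we obtain $\int\mathcal W(\chi\phi)d\mu\leq C_\phi/\epsilon$. By Lemma \ref{SERIES},
\[
\sum_{k\geq K}\|\phi_k\|^2\leq2\|(1-\chi)\phi\|^2+2\sum_{k\geq K}\|(\chi\phi)_k\|^2\leq C_\phi\big(\epsilon^{2b}+\epsilon^{-1}K^{-2}\big).
\]
For $\epsilon=K^{-2/(2b+1)}$, the right-hand side is $O(K^{-4b/(2b+1)})$. This is summable in $K$ because $b>\frac12$. \hfill$\Box$
\medskip

Lemma \ref{GROWTH} also shows that the process spreads out at a speed which does not depend on $N$. This is what prevents it from sticking to the boundary.

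\begin{Pro}\label{DENSITY}
Let $\varrho_t$ be the density of the law of $X_N(t)$ with respect to $\mu_N$. For $t>0$, we have $\|\varrho_t-1\|_{L^2(\mu_N)}\leq C_t$. Here $C_t$ is independent of $N$ and of the initial condition, and it decreases to $0$ as $t\to\infty$.
\end{Pro}
\noindent
{\sl Proof.} We follow Nash's method. Since $\Gamma(j+a)/j!$ is of order $(j+1)^{a-1}$, there is $\beta>0$ such that $\min\mu_n\geq cn^{-\beta}$ for all $n\geq1$. Hence $\|\cdot\|_{L^2(\mu_n)}^2\leq Cn^\beta\|\cdot\|^2_{L^1(\mu_n)}$.

Let $f=U_Nq$ and $n\leq N$. For $k\leq\sqrt n$, we have $\theta_{N,k}\geq\theta_{n,k}\geq e^{-2(1+\alpha)}$. Both $B_N$ and $\Lambda_n$ are contractions in $L^1$. By \eqref{BU},
\[
c\sum_{k\leq\sqrt n}\|q_k\|^2\leq\sum_k\theta_{n,k}\theta_{N,k}\|q_k\|^2=\|\Lambda_nB_Nf\|_{L^2(\mu_n)}^2\leq Cn^\beta\|f\|_{L^1(\mu_N)}^2 .
\]
The degrees $k>\sqrt n$ are controlled by Lemma \ref{GROWTH}. We obtain
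\[
\|f\|_{L^2(\mu_N)}^2\leq C_0n^\beta\|f\|_{L^1(\mu_N)}^2+C_0n^{-\gamma/2}\cE_N(f),
\]
and this inequality also holds for $n>N$, by the bound on $\min\mu_N$.

The function $y(t)=\|\varrho_t\|^2_{L^2(\mu_N)}$ satisfies $y'=-2\cE_N(\varrho_t)$. When $y\geq2C_0$, we take the largest $n$ such that $C_0n^\beta\leq y/2$, and get $y'\leq-cy^{1+\gamma/(2\beta)}$. Hence $y(t)\leq C\max(1,t^{-2\beta/\gamma})$. Lemma \ref{GROWTH} also gives $y'\leq-c(y-1)$, which completes the proof. \hfill$\Box$

\subsection{Convergence of the semi-groups}
We extend $U_N$ by $0$ on the $V_k$ with $k>N$. Given $f_N\in L^2(\mu_N)$ and $f\in L^2(\mu)$, we write $f_N\rightsquigarrow f$ if $\|f_N-U_Nf\|_{L^2(\mu_N)}\to0$. Approximating $f$ by polynomials in $L^2(\mu)$, and using $\mu_N\to\mu$, one gets the following two properties.
\begin{itemize}
\item[(a)] If $f$ is bounded and $\mu$-a.e.\ continuous, then $f|_{S_N}\rightsquigarrow f$.
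\item[(b)] If $f_N\rightsquigarrow f$ and $\varphi\in C(S)$, then $\varphi f_N\rightsquigarrow\varphi f$.
\end{itemize}

\begin{Pro}\label{SEMIGROUP}
Assume that $d\leq5$ or $a>\frac12$. If $f_N\rightsquigarrow f\in\cI$, then $e^{tL_N}f_N\rightsquigarrow\bar P_tf$ for all $t\geq0$.
\end{Pro}
\noindent
{\sl Proof.} By the Trotter-Kato theorem for contraction semi-groups on varying spaces \cite[Theorem 1.6.1]{EK86}, it is enough to show that $(1-L_N)^{-1}U_Nf\rightsquigarrow(1-\bar{\mathcal L})^{-1}f$ for all $f\in\cI$. Let $v_N=U_N^{-1}(1-L_N)^{-1}U_Nf$. By Proposition \ref{EXACT},
\begin{equation}
(v_N,q)+\cE(v_N,q)+(v_N,A_Nq)=(f,q),\qquad q\in V_{\leq N}.
\label{WEAK}
\end{equation}
The choice $q=v_N$ gives $\|v_N\|^2+\cE(v_N)\leq\|f\|^2$. By Lemma \ref{GROWTH}, the sequence $\{v_N\}$ is relatively compact in $L^2(\mu)$. Let $v$ be a limit point, so that $v_N\to v$ in $L^2(\mu)$ and weakly in $\cH$, along a subsequence. For a fixed polynomial $q$, we have $\frac1NA_Nq\to Fq$. Dividing \eqref{WEAK} by $N$, we get $(v,Fq)=0$. By \eqref{PERP}, $v\in\cH\cap\cI$.

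Let now $\phi\in\cH\cap\cI$ be bounded. We test \eqref{WEAK} against
\[
\phi^N=\sum_k\chi_k\phi_k,\qquad\text{where}\quad\chi_k=\min\big(1,(2-\tfrac kK)_+\big)\quad\text{and}\quad K=N^{2/3}.
\]
For large $N$, we have $\phi^N\in V_{\leq N}$, and $\phi^N\to\phi$ in $\cH$. We claim that $(v_N,A_N\phi^N)\to0$.

Since $F\phi=0$, Lemma \ref{SERIES} and \eqref{FBOUND} imply $F_+\phi_{k-1}+F_0\phi_k+F_-\phi_{k+1}=0$ for every $k$. We use this relation to eliminate $F_0$, and obtain
\[
A_N\phi^N=\sum_k\Big((\kappa_k\chi_k-M\chi_{k+1})F_+\phi_k+(\kappa_{k-1}\chi_k-M\chi_{k-1})F_-\phi_k\Big).
\]
We have $|\kappa_k-M|\leq(k+\frac\alpha2)^2/M$. Hence both coefficients are bounded in absolute value by
\[
\epsilon_{N,k}=C\Big(\frac{(k+1)^2}N+\frac NK\mathbf 1_{k\geq K-1}\Big)\mathbf 1_{k\leq2K+1}.
\]
For fixed $k$, we have $\epsilon_{N,k}\to0$. The choice $K=N^{2/3}$ balances the two terms and gives $\epsilon_{N,k}\leq C\sqrt{k+1}$ for all $k$ and $N$. Moreover, by skew-symmetry and \eqref{FBOUND},
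\[
|(v_N,F_\pm\phi_k)|=|(F(v_N)_{k\pm1},\phi_k)|\leq\sqrt{2\cE((v_N)_{k\pm1})}\;\|\phi_k\| .
\]
The Cauchy-Schwarz inequality then yields
\[
|(v_N,A_N\phi^N)|^2\leq8\,\cE(v_N)\sum_k\epsilon_{N,k}^2\|\phi_k\|^2 .
\]
By Lemma \ref{DECAY} and dominated convergence, the right-hand side tends to $0$, as claimed.

Passing to the limit in \eqref{WEAK}, we get $(v,\phi)+\cE(v,\phi)=(f,\phi)$. By truncation, this identity extends to all $\phi\in\cH\cap\cI$. It means that $v=(1-\bar{\mathcal L})^{-1}f$. The limit point is thus unique, and the whole sequence converges. \hfill$\Box$

\subsection{Identification of the limits for $a>0$}\label{S-IDENT}
Let $Z$ be the limit of $Z_N$ along a subsequence. By Proposition \ref{DENSITY}, every bounded and $\mu$-a.e.\ continuous function $\psi$ satisfies
\begin{equation}
\limsup_{N\to\infty}\E|\psi(X_N(t))|\leq(1+C_t)\|\psi\|,\qquad t>0.
\label{OCC}
\end{equation}

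\noindent
{\bf Proof of {\em (iii)}.} The set $H(S)\setminus\Omega$ is closed and $\nu$-negligible. Applying \eqref{OCC} to continuous functions of $H$ which decrease to its indicator function, we get $Z(t)\in\Omega$ a.s.\ for each $t>0$.

For smooth $f$, the function $\psi=\Lslow(f\circ H)-(\Lavg f)\circ H$ is bounded, $\mu$-a.e.\ continuous, and orthogonal to $\cI$. By \eqref{PERP}, it can be approximated in $L^2(\mu)$ by functions $Fq$. Then \eqref{FAST} and \eqref{OCC} give $\E|\int_s^t\psi(X_N(u))du|\to0$ for $0<s<t$. Together with \eqref{TAYLOR}, this shows that
\[
f(Z_N(t))-f(Z_N(s))-\int_s^t\Lavg f(Z_N(u))du
\]
differs from a martingale increment by a term which vanishes in $L^1$. Since $\Lavg f$ is bounded and continuous on $\Omega$, the martingale property passes to the limit. It extends to $s=0$ by continuity.
\medskip

\noindent
{\bf Proof of {\em (i)}.} Let $\bar\psi(h_0)$ be the right-hand side of \eqref{FDD}. The function $\bar\psi$ is bounded and continuous on $\Omega$. If $d=3$, it is continuous on $\overline\Omega$ by Lemma \ref{THREE}. Otherwise, we extend it by $0$ outside $\Omega$. Let $\psi_N(\x)$ be the expectation of $\prod_jf_j(Z_N(t_j))$ when $X_N(0)=\x$. The Markov property, Proposition \ref{SEMIGROUP} and property (b) give $\psi_N\rightsquigarrow\bar\psi\circ H$. By (a), it follows that $\|\psi_N-\bar\psi\circ H\|_{L^2(\mu_N)}\to0$. For every $\epsilon>0$, Proposition \ref{DENSITY} then implies
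\[
\E\prod_jf_j(Z_N(\epsilon+t_j))=\E\,\psi_N(X_N(\epsilon))=\E\,\bar\psi(Z_N(\epsilon))+o(1).
\]
Since $Z(\epsilon)\in\Omega$ a.s., we obtain in the limit $\E\prod_jf_j(Z(\epsilon+t_j))=\E\,\bar\psi(Z(\epsilon))$. The process $Z$ is continuous and $\bar\psi$ is continuous at $h_0$, so letting $\epsilon\to0$ gives \eqref{FDD}. All limit points therefore have the law of the averaged process.
\medskip

\noindent
{\bf Proof of {\em (ii)}.} On $[0,T]$, uniformity follows from {\em (i)} and the continuity of $Z$. For $t\geq T$, Proposition \ref{DENSITY} gives $|\E f(Z_N(t))-\int f\circ H\,d\mu_N|\leq C_T\|f\|_\infty$. In the limit, $|\E f(Z(t))-\int fd\nu|\leq C_T\|f\|_\infty$. We conclude by letting $N\to\infty$ and then $T\to\infty$.

\subsection{The case $a=0$, end of the proof of Theorem \ref{MAIN}}\label{S-ZERO}
Let $a=0$, and let $Z$ be the limit of $Z_N$ along a subsequence. The function $z$ is an eigenfunction of the generator, since
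\[
L_Nz=z\sum_i(n_i-n_{i+1}-1)=-d\,z .
\]
The associated Doob transform lives on $\{z>0\}$ and has jump rates $(n_i-1)(n_{i+1}+1)$. In the variables $n_i'=n_i-1$, these rates are $n_i'(2+n_{i+1}')$. The transformed process is thus the system with parameter $2$ and $N-d$ particles, up to a shift of order $\frac1N$. Denoting it by $X_N'$, we have
\[
\E\big[\Psi(X_N)\,z(X_N(t))\big]=z(X_N(0))\,e^{-dt}\,\E\,\Psi(X_N')
\]
for every bounded functional $\Psi$ of the path on $[0,t]$. (Both sides vanish if $z(X_N(0))=0$.) The theorem is already proved for $a=2$, so we can pass to the limit and obtain \eqref{DOOB}.

It remains to show that $Z$ is constant after $\zeta$. Let $\pi$ be a limit point of the occupation measures $\E\int_0^T\delta_{X_N(s)}ds$. By \eqref{FAST}, it is invariant under the flow, and so is its restriction to each invariant face $\{x_l=0\}$. On this face, $F\big(\sum_{j=1}^{d-1}jx_{l+j}\big)=\sum_ip_i$. Hence $\sum_ip_i=0$ holds $\pi$-a.e.\ on $\{z=0\}$. Passing to a further subsequence, we deduce that
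\[
\eta(\epsilon):=\limsup_{N\to\infty}\E\int_0^T\Big(\mathbf 1_{z\leq\epsilon}\sum_ip_i\Big)(X_N(s))\,ds\ \longrightarrow\ 0\quad\text{as }\epsilon\to0 .
\]
Let $s<t\leq T$ and $0<\delta<\epsilon$. The process $z(X_N)$ is a non-negative supermartingale. Given $z(X_N(s))<\delta$, it exceeds $\epsilon$ at a later time with probability at most $\delta/\epsilon$. Since $a=0$ and $FH=0$, the drift of $Z_N$ and the rate of its quadratic variation are bounded by $C\sum_ip_i$. Stopping at the first time after $s$ when $z$ exceeds $\epsilon$, and letting $N\to\infty$, we get
\[
\E\Big[\min\big(1,|Z(t)-Z(s)|\big)\mathbf 1_{z(Z(s))=0}\Big]\leq\frac\delta\epsilon+C\big(\eta(\epsilon)+\sqrt{\eta(\epsilon)}\big).
\]
Letting $\delta\to0$ and then $\epsilon\to0$ shows that the left-hand side vanishes. By \eqref{DOOB}, $e^{dt}z(Z(t))$ is a non-negative martingale, so it stays at $0$ after $\zeta$. As $Z$ is continuous, it is constant after $\zeta$. Theorem \ref{MAIN} is proved. \hfill$\Box$

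\appendix

\section{Proof of Proposition \ref{TORI}}\label{A-DYN}
\subsection{First integrals}
Let $\Theta_i=x_{i-1}x_ix_{i+1}\partial_{i-1}\partial_{i+1}Q$. In $D_iQ$, the sets $J$ which contain $i+1$ but not $i-1$ cancel those which contain $i$ but not $i+2$. What remains is $p_iD_iQ=\Theta_i-\Theta_{i+1}$, so that $FQ=0$. The invariance of $z$, and of $z_{\rm o}$ and $z_{\rm e}$ for even $d$, is immediate from the equation of motion. This proves {\em (i)}.

\subsection{Spectral coordinates}
Let $Q_{[i,j]}(t)$ be the sum of $\prod_{l\in J}(-tx_l)$ over the sets $J\subset\{i,\dots,j\}$ without consecutive elements. The matrix
\[
\begin{pmatrix}1&-tx_d\\1&0\end{pmatrix}\cdots\begin{pmatrix}1&-tx_1\\1&0\end{pmatrix}=\begin{pmatrix}\mathsf A&\mathsf B\\\mathsf C&\mathsf D\end{pmatrix}
\]
has entries $\mathsf A=Q_{[2,d]}$, $\mathsf C=Q_{[2,d-1]}$ and $\mathsf D=-tx_1Q_{[3,d-1]}$. Its trace is $Q$ and its determinant is $zt^d$.

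For $\x\in{\rm Int}(S)$, the polynomial $P/\sqrt z$ is the trace of the monodromy of the $d$-periodic Jacobi matrix with zero diagonal and off-diagonal entries $\sqrt{x_i}$. We use the following facts from Floquet theory \cite[Chapter 7]{T00}. The polynomial $P$ has $d$ simple real roots, and $|P|\geq2\sqrt z$ at each of its critical points. The component of $\{|P|\geq2\sqrt z\}$ which contains a critical point is called a gap. Each gap contains exactly one root of the Dirichlet polynomial $\lambda^{d-1}\mathsf C(\lambda^{-2})$.

Let $\tilde\Omega$ be the open set of all $h\in(0,\infty)^m$ for which $P$ has $d$ simple real roots and $|P|>2\sqrt z$ at its non-zero critical points. Then $\Omega=\tilde\Omega\cap H(S)$. For $h\in\tilde\Omega$, the polynomial $Q$ has simple roots $0<\tau_1<\dots<\tau_m$, with $\sum_j\tau_j^{-1}=1$. In the variable $t=\lambda^{-2}$, the positive gaps become compact intervals $I_k\subset(\tau_k,\tau_{k+1})$, $1\leq k\leq g$, where $\tau_{m+1}=\infty$. Their endpoints are simple roots of $R(t)=Q(t)^2-4zt^d$. Hence
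\[
\mathbb T_h=\prod_{k=1}^g\big\{(t,w):t\in I_k,\ w^2=R(t)\big\}
\]
is a torus. These tori form a smooth bundle $\mathcal M$ over $\tilde\Omega$, of dimension $m+g=d-1$.

For $\x\in H^{-1}(\tilde\Omega)$, the polynomial $\mathsf C$ has degree $g$ and one root $t_k$ in each $I_k$. The number $w_k=(\mathsf A-\mathsf D)(t_k)$ satisfies $w_k^2=R(t_k)$. This defines a smooth proper map $\x\mapsto(H(\x),(t_k,w_k)_k)$ into $\mathcal M$.

The point $\x$ can be recovered smoothly from its image. Indeed, $\mathsf C=\prod_k(1-t/t_k)$. The polynomial $\mathsf D$ has degree $m$ and satisfies $\mathsf D(0)=0$ and $\mathsf D(t_k)=\frac12(Q(t_k)-w_k)$. These conditions determine $\mathsf D$ for odd $d$. For even $d$, we use in addition its leading coefficient $(-1)^mz_{\rm o}$. The continued fraction
\[
-\frac{\mathsf D}{t\,\mathsf C}=\cfrac{x_1}{1-\cfrac{tx_2}{1-\cdots}}
\]
then gives $x_1,\dots,x_{d-1}$, and finally $x_d$.

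The map is therefore a proper injective immersion between manifolds of the same dimension. It is a diffeomorphism onto a union of components of $\mathcal M$. Consequently, $\Omega$ is a union of components of $\tilde\Omega$, and $H^{-1}(h)$ is diffeomorphic to $\mathbb T_h$.

Finally, ${\rm Int}(S)\setminus H^{-1}(\Omega)$ is contained in the zero set of the discriminant of $P^2-4z$. This polynomial in $\x$ is not identically zero on $S$. Indeed, let $x_d\to0$ while the other coordinates have positive limits. Then $P$ tends to the characteristic polynomial of an irreducible Jacobi matrix, whose roots are simple. Since $z\to0^+$, the roots of $P\pm2\sqrt z$ are eventually all distinct. This proves {\em (ii)}.

\subsection{Linearisation and absence of resonances}
The polynomial $\mathsf C$ is obtained from $Q$ by setting $x_1=x_d=0$. Thus $FQ=0$ implies $F\mathsf C=x_1x_2\partial_2\mathsf C-x_{d-1}x_d\partial_{d-1}\mathsf C$. We have $x_2\partial_2\mathsf C=\mathsf C-Q_{[3,d-1]}$, $x_{d-1}\partial_{d-1}\mathsf C=\mathsf C-Q_{[2,d-2]}$ and $\mathsf A=\mathsf C-tx_dQ_{[2,d-2]}$. Therefore $t\,F\mathsf C=\mathsf D-\mathsf A$ at the roots of $\mathsf C$, which gives $\dot t_k=w_k/(t_k\mathsf C'(t_k))$. By the residue theorem,
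\begin{equation}
\sum_{k=1}^g\frac{t_k^j\,\dot t_k}{w_k}=\sum_{k=1}^g\frac{t_k^{j-1}}{\mathsf C'(t_k)}=-\delta_{j0},\qquad0\leq j<g .
\label{ABEL}
\end{equation}
The form $dt/w$ is smooth and does not vanish on any of the circles that compose $\mathbb T_h$. Let $\Pi_{jk}=2\int_{I_k}t^jdt/\sqrt{R}$. The Vandermonde determinant of the $t_k$ has constant sign. Hence $\Pi$ is invertible, and the Abel map $\big(\sum_k\int^{(t_k,w_k)}t^jdt/w\big)_j$ is a local diffeomorphism from $\mathbb T_h$ to $\R^g/\Pi\Z^g$. It induces an isomorphism of the fundamental groups, so it is a diffeomorphism. By \eqref{ABEL}, the flow is linear in these coordinates. Its frequencies $\omega_k$ solve $\sum_k\Pi_{jk}\omega_k=-\delta_{j0}$, and they are analytic functions of $h\in\tilde\Omega$.

Let now $z\to0$ with $Q$ fixed. (For even $d$, decrease the smaller of $z_{\rm o}$ and $z_{\rm e}$ and keep their sum fixed.) This path stays in the same component of $\tilde\Omega$. Let $\ell=\frac12\ln\frac1z$. Near each $\tau_i$, the polynomial $R$ has two roots at a distance of order $\sqrt z$ from each other. An endpoint of $I_k$ which tends to $\tau_i$ therefore contributes $2\ell\,\tau_i^j/|Q'(\tau_i)|+o(\ell)$ to $\Pi_{jk}$. For odd $d$, the right endpoint of $I_m$ is equivalent to $H_m^2/(4z)$, and it contributes $4\ell\,\delta_{j,m-1}/H_m+o(\ell)$. Moreover, the sign of $Q'(\tau_i)$ is $(-1)^i$, and the residue theorem gives, for $0\leq j<m$,
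\[
\sum_{i=1}^m\frac{\tau_i^{j-1}}{Q'(\tau_i)}=-\delta_{j0}\qquad\text{and}\qquad\sum_{i=1}^m\frac{\tau_i^j}{Q'(\tau_i)}=\frac{(-1)^m\delta_{j,m-1}}{H_m}.
\]
Set $\xi_k=(-1)^k2\ell\,\omega_k$, with $\xi_0=0$, and $\xi_m=0$ if $d$ is even. The coefficients of the linear system for $\xi$ converge, and the limit system is
\[
\sum_{i=1}^m\big(\xi_i-\xi_{i-1}+2\xi_m-\tau_i^{-1}\big)\frac{\tau_i^j}{Q'(\tau_i)}=0,\qquad0\leq j<g .
\]
For odd $d$, it says that the bracket vanishes for all $i$. For even $d$, it says that the bracket does not depend on $i$. Summing over $i$, we find in both cases a unique solution, so that
\[
\lim_{z\to0}(-1)^k2\ell\,\omega_k=\sum_{i\leq k}\tau_i^{-1}-\frac{2k}d,\qquad1\leq k\leq g .
\]
The partial sums with $k<m$ are independent coordinates on the set of polynomials $Q$. For odd $d$, the limit for $k=m$ is the constant $\frac1d$. These $g$ functions of $Q$ are thus linearly independent on every open set.

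If a non-trivial integer relation between the $\omega_k$ held on a set of positive measure, it would hold on a whole component of $\tilde\Omega$, by analyticity. Letting $z\to0$ would then contradict this independence. There are countably many relations, so {\em (iii)} follows. \hfill$\Box$

\section{Proof of Lemma \ref{THREE}}\label{A-THREE}
We use the following asymptotics from \cite[Section 2.3]{BFP22}. As $z\to0$, we have $T\sim-3\ln z$ and $|A|\to\frac12$. As $z\to\frac1{27}$, we have $T\to2\pi\sqrt3$ and $|A|\sim2\pi\sqrt3(\frac1{27}-z)$.

Let $f\in\mathcal D_{\rm avg}$ and $w=z^a|A|f'$. The derivative $w'=\frac13z^{a-1}T\Lavg f$ is integrable, so $w$ has limits at both ends of $\Omega$. These limits vanish. At $0$ and for $a<1$, this is the boundary condition. In the other cases, $1/(z^a|A|)$ is not integrable at the end in question, while $f$ is bounded. Integrating $w'$ from either end, we get $|f'|\leq C|\ln z|$ on $\Omega$. Hence $f\circ z\in\cH$.

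Write $\rho=c_0z^{a-1}T$. For every bounded $\phi\in\cH\cap\cI$, regarded as a function of $z$, an integration by parts gives
\[
\cE(f,\phi)=3c_0\int_0^{1/27}w\,\phi'\,dz=-\int\phi\,\Lavg f\,d\nu .
\]
By truncation, the equality between the outer terms extends to all $\phi\in\cH\cap\cI$. Thus $\bar{\mathcal L}$ is an extension of $(\Lavg,\mathcal D_{\rm avg})$. For $\lambda>0$, the operator $\lambda-\Lavg$ maps $\mathcal D_{\rm avg}$ onto $C(\overline\Omega)$. The two resolvents therefore agree on $C(\overline\Omega)$, and so do the two semi-groups. \hfill$\Box$

\end{document}
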